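\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corA}{Corollary A}
\newtheorem*{corB}{Corollary B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand\bR{\mathbf{R}}
\newcommand\bZ{\mathbf{Z}}
\newcommand\SI{\mathbf{S}}
\newcommand\GL{\mathrm{GL}}
\newcommand\hh{\mathfrak{h}}
\newcommand\eps{\epsilon}
\newcommand\ovl{\overline}
\DeclareMathOperator{\dev}{\mathbf{dev}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Radiant affine $3$-manifolds]{A short proof of the decomposition and classification of radiant affine $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An affine manifold is radiant if its holonomy is linear. Choi proved that a compact radiant affine $3$-manifold splits along totally geodesic tori and Klein bottles into convex pieces and suspensions of certain projective surfaces. Combining this with work of Barbot, he showed that the radial flow has a total cross-section, as Carri\`ere had asked. We give short proofs of both theorems, for manifolds with or without boundary. The main point is that, inside a convex cone of the universal cover, the forward and backward orbits of a compact set move apart. This is proved by adding two vectors, and it reduces the decomposition to plane geometry. The cross-section is then found by a trace computation, without appeal to Barbot's theorems.
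\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

A geometric structure on a manifold is an atlas whose charts take values in a homogeneous space and whose coordinate changes come from the group of that space. For a given geometry one wants to know which compact manifolds carry such an atlas, and to list the structures they carry. For affine geometry the answers in dimension two are due to Benz\'ecri \cite{Ben} and Nagano--Yagi \cite{NY}. In dimension three much less is known, but the radiant structures are completely understood.

An affine $3$-manifold is \emph{radiant} if its coordinate changes lie in $\GL(3,\bR)$. The vector field $X=\sum x_i\,\partial/\partial x_i$ is then globally defined, and its flow is the \emph{radial flow}. A \emph{total cross-section} is a compact properly embedded surface that is transverse to the flow and meets every orbit. Such a surface inherits a real projective structure, and the manifold is a \emph{generalized affine suspension} over it (see Section~\ref{s:susp}). It is a \emph{Benz\'ecri suspension} if the first-return map has finite order. A manifold is \emph{convex} if the developing map embeds its universal cover, boundary included, as a convex subset of $\bR^3$. It \emph{decomposes} along a closed surface in its interior, possibly empty or one-sided, into the components of the manifold obtained by cutting along that surface. These components are the \emph{pieces}.

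\emph{Throughout, $M$ is a compact connected radiant affine $3$-manifold whose boundary is empty, or is totally geodesic and tangent to $X$.} We prove the main theorem of Choi's memoir \cite{Choi}.

\begin{thmA}
$M$ decomposes along finitely many disjoint totally geodesic tori or Klein bottles, tangent to the radial flow, into pieces of the following kinds\/{\rm :}
\begin{enumerate}
\item convex radiant affine $3$-manifolds\/{\rm ;}
\item generalized affine suspensions over a real projective sphere, a real projective plane or a closed hemisphere, or over an affine torus, Klein bottle, annulus or M\"obius band with empty or geodesic boundary.
\end{enumerate}
\end{thmA}

The list in \cite{Choi} also allows suspensions over $\pi$-annuli and $\pi$-M\"obius bands of type C. We cut these into convex pieces, so the statement above implies the original one. Tangency of the boundary is used tacitly in \cite{Choi} and was added to the statement in \cite[\S2.3]{Choi19}. It is necessary, as one sees from the quotient of $(\bR^2-\{0\})\times[1,2]$ by $\mathrm{diag}(2,2,1)$.

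Carri\`ere \cite{Car93} asked whether the radial flow of a closed radiant $3$-manifold always has a total cross-section, and proved that it does if it preserves a volume. Barbot \cite{Bar} proved this for closed manifolds that are convex, or contain a closed totally geodesic surface tangent to the flow, or have a periodic orbit that is not a saddle. Barbot and Choi treated manifolds with boundary in \cite[Appendix C]{Choi}. With Theorem A these results gave the two corollaries of \cite{Choi}, which we also reprove. The first is stated in the form given in \cite[\S2.3]{Choi19}.

\begin{corA}
The radial flow of $M$ has a total cross-section. Moreover $M$ is one of the following, where all surfaces have empty or geodesic boundary\/{\rm :}
\begin{itemize}
\item a Benz\'ecri suspension over a real projective surface of negative Euler characteristic\/{\rm ;}
\item a generalized affine suspension over a real projective sphere, a real projective plane or a closed hemisphere\/{\rm ;}
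\item a generalized affine suspension over a real projective torus, Klein bottle, annulus or M\"obius band.
\end{itemize}
\end{corA}

\begin{corB}
$M$ is homeomorphic to a Seifert space of Euler number zero, or to a bundle over the circle whose fiber has Euler characteristic zero.
\end{corB}

The only earlier proof of Theorem A that we know is the one in \cite{Choi}; the later accounts \cite{Wu,Choi19} refer to it. It makes two successive decompositions of three-dimensional completions, the first of which rests on the monograph \cite{Choi99}. We work instead on the surface $Q$ of radial orbits of the universal cover, and make one decomposition. The steps are as follows.
\begin{enumerate}
\item The forward and backward orbits of a compact set in a convex cone move apart (Lemma~\ref{l:add}). This replaces the case analysis of \cite[Chapters 7--9]{Choi}.
\item If $Q$ is neither convex nor compact, step (1) lets us blow up a triangle that detects nonconvexity. A collar of two of its sides forces the limit to contain a \emph{crescent}, that is, a lune with one side missing from $Q$. The pseudo-crescent-cones of \cite[Chapter 12]{Choi} do not arise.
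\item The union of all crescents has geodesic frontier. Cutting along it leads to Theorem A.
\item In the main case of Corollary A, the group $\bR^2$ acts on the universal cover. A family of matrices of rank at most one then singles out a subspace $E\subset\bR^3$, and the determinant of the holonomy on $E$ gives the cross-section.
\end{enumerate}

Several ideas are borrowed. Crescents, their production by blowing up a triangle, and the study of their union are due to Choi \cite{Choi94,Choi99,Choi}; Lemmas~\ref{l:limit}, \ref{l:overlap} and \ref{l:chord} are plane versions of his arguments. The separation argument in Lemma~\ref{l:far} and the use of mod $2$ homology in Lemma~\ref{l:hemi} also come from \cite{Choi}. For the gluing of convex sets and the triangle test for convexity see Carri\`ere \cite{Car89}. Extending the action of a torus group to an action of $\bR^2$ is Barbot's method \cite{Bar}, \cite[Appendix C]{Choi}. As far as we know, the new ingredients are Lemma~\ref{l:add}, the collar argument in Proposition~\ref{p:triangle}, and the way the pieces are assembled in Section~\ref{s:cross}.

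No result of \cite{Choi}, \cite{Choi99} or \cite{Bar} is assumed. Besides standard topology we quote two classical facts.
\begin{itemize}
\item[(F1)] A compact affine surface with empty or geodesic boundary has Euler characteristic zero (Benz\'ecri \cite{Ben}; see \cite[Theorem 6.1]{CLM} for this form).
\item[(F2)] The group of projective automorphisms of a properly convex domain acts properly on that domain (see \cite{Gol}).
\end{itemize}

Section~\ref{s:prel} introduces $Q$ and its convex subsets, and Section~\ref{s:susp} gives a criterion for a cross-section. Section~\ref{s:cresc} carries out steps (1) and (2). Theorem A is proved in Section~\ref{s:dec}, and the corollaries in Section~\ref{s:cross}.

\section{Preliminaries}\label{s:prel}

In this section we define the orbit surface and prove two elementary lemmas on its convex subsets. One describes how they meet and the other how they converge.

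Let $\Gamma$ be the deck group of the universal cover $\tilde M$, let $\dev:\tilde M\to\bR^3$ be the developing map, and let $\rho:\Gamma\to\GL(3,\bR)$ be the holonomy. The radial flow lifts to a complete flow $\Phi^t$ that commutes with $\Gamma$ and satisfies $\dev\circ\Phi^t=e^t\dev$. We write $|x|=|\dev x|$ and $sx=\Phi^{\log s}x$ for $s>0$. We use two metrics on $\tilde M$, both inducing its topology. The metric $d$ is lifted from a Riemannian metric on $M$, so it is proper and $\Gamma$-invariant. The metric $d_0$ is the path metric pulled back from Euclidean space.

The developing map misses the origin (compare \cite[Theorem 3.3]{FGH}). Indeed, suppose $\dev o=0$, and let $B$ be a small ball or half-ball about $o$. Then $\bigcup_t\Phi^tB$ maps homeomorphically onto $\bR^3$ or a closed half-space, so it is open and closed in $\tilde M$. Thus $o$ is the only zero of $X$ and is fixed by $\Gamma$. This makes $\Gamma$ trivial and $M$ noncompact, a contradiction.

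Hence the space $Q$ of orbits of $\Phi$ is identified with $\{|x|=1\}$, and $\tilde M=Q\times\bR$. It is a simply connected surface, with an induced immersion $\dev:Q\to\SI^2$ for which $\partial Q$ is geodesic. Its interior is denoted by $Q^o$. The group $\Gamma$ acts on $Q$ projectively, but in general not properly. For $A\subset Q$, let $\hat A\subset\tilde M$ be the union of the orbits in $A$. Linear forms on $\bR^3$ are viewed as functions on $\SI^2$, $Q$ and $\tilde M$. We shall use the following consequence of the local model at the boundary:
\begin{equation}\label{e:bd}
\text{a geodesic arc in $Q$ with an interior point on $\partial Q$ lies in $\partial Q$.}
\end{equation}

A subset of $\SI^2$ is \emph{convex} if the rays through it form a convex subset of $\bR^3-\{0\}$. A \emph{cell over} $\Pi$ is an open subset of $Q^o$ that $\dev$ maps homeomorphically onto the nonempty convex open set $\Pi$. A \emph{small disk} is a relatively compact open set $B\subset Q$ that $\dev$ maps homeomorphically either onto an open round disk $D$ of radius less than $\pi/2$, or onto one half of $D$ including the diameter. In the second case the diameter corresponds to $B\cap\partial Q$. In both cases we call $D$ the round disk of $B$.

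\begin{lem}\label{l:glue}
\begin{enumerate}
\item If two cells or small disks meet, their inverse branches of $\dev$ agree on the intersection of their images.
\item If a cell $P$ over $\Pi$ meets a small disk $B$ with round disk $D$, then
\[\dev(P\cap B)=\Pi\cap D,\qquad \dev(\ovl P\cap B)=\ovl\Pi\cap D.\]
\item The map $\dev$ embeds the closure $\ovl P\subset Q$ as an open subset of $\ovl\Pi$.
\end{enumerate}
\end{lem}

\begin{proof}
The intersection in (1) is convex, and the set where the branches agree is open, closed and nonempty. This gives (2) when $B$ is a full disk. If $B$ is a half-disk, then the connected set $\Pi\cap D$ misses the diameter by (1), since $P\subset Q^o$. So it lies in $\dev B$, which is closed in $D$, and (2) follows again. By (2) the map $\ovl P\to\ovl\Pi$ is open. It is injective because two points with the same image would have disjoint small disks about them, both meeting $P$ over the same points.
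\end{proof}

The points of $\ovl\Pi-\dev\ovl P$ are called \emph{ideal} for $P$. They form a closed set, and a compact subset of $\ovl\Pi$ without ideal points lifts to a compact subset of $\ovl P$. A sequence of sets \emph{escapes} if every compact set meets only finitely many of them.

\begin{lem}\label{l:limit}
Let $P_i$ be cells over $\Pi_i=\{y_i>0,\ z_i>0,\ w_i>0\}$, where $y_i,z_i,w_i$ are unit linear forms, not necessarily distinct. Let $\beta_i\subset\{y_i=0\}$ be closed arcs of length at most $\pi$, and let $F_i$ be the part of $\ovl{P_i}-P_i$ that does not lie over $\beta_i$. Suppose that $F_i$ escapes and that points $q_i\in P_i$ converge to $q\in Q$. Pass to a subsequence so that $y_i,z_i,w_i,\beta_i$ converge to $y,z,w,\beta$. Then there is a cell $P$ over $\Pi=\{y>0,\ z>0,\ w>0\}$ such that
\begin{enumerate}
\item $q\in\ovl P$, and each point of $P$ lies in $P_i$ for all large $i$\/{\rm ;}
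\item the frontier of $P$ lies over $\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $B$ be a small disk about $q$ with round disk $D$. For large $i$ it meets $P_i$ and misses $F_i$. By Lemma~\ref{l:glue}(2), the frontier of $\Pi_i$ in $D$ then lies in $\beta_i$, so $\Pi_i\cap D=\{y_i>0\}\cap D$. Since $y(q)\ge0$, the open set $\{y>0\}\cap D$ has $\dev q$ in its closure. The forms $z$ and $w$ are nonnegative on this set, hence positive, so it lies in $\Pi$.

A point of $B$ over this set belongs to $P_i$ for all large $i$. So the inverse branches on these $\Pi_i$ agree on their overlaps. Each compact subset of $\Pi$ lies in $\Pi_i$ for large $i$, so the branches define a cell $P$ over $\Pi$, which satisfies (1).

Let $B'$ be any small disk about a frontier point of $P$, with round disk $D'$. One of $y,z,w$ takes a negative value on $D'$. So for large $i$ the disk $B'$ meets $P_i$ and misses $F_i$, while $D'\not\subset\Pi_i$. As before, $D'$ meets $\beta_i$. This proves (2).
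\end{proof}

\section{Cross-sections and generalized affine suspensions}\label{s:susp}

Here we recall the usual criterion for a cross-section, and apply it to the two kinds of nonconvex pieces in Theorem A.

Let $\Sigma$ be a compact connected surface, and give $\Sigma\times\bR$ a radiant structure whose radial flow is translation along $\bR$, with totally geodesic boundary. The orbit space $\Sigma$ is then a projective surface with empty or geodesic boundary. Take an automorphism of $\Sigma\times\bR$ that commutes with the flow and moves some section off itself. The quotient by this automorphism is a \emph{generalized affine suspension} over $\Sigma$. If $M$ fibers over the circle with connected fiber $\Sigma$ transverse to $X$, then the corresponding infinite cyclic cover exhibits $M$ as such a suspension. The universal cover of $\Sigma$ is then $Q$.

Call a smooth function $f$ on $\tilde M$ \emph{automorphic} if $f\circ\gamma-f$ is constant for each $\gamma\in\Gamma$. By a partition of unity, every homomorphism $\Gamma\to\bR$ occurs as the family of constants of such a function. For a $\rho(\Gamma)$-invariant subspace $E\subset\bR^3$ we choose $f_E$ with
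\[f_E\circ\gamma-f_E=\log\bigl|\det\rho(\gamma)|_E\bigr|.\]
The use of $f_{\bR^3}$ goes back to Carri\`ere's volume argument \cite{Car93}.

\begin{lem}[Schwartzman \cite{Sch}, Fuller \cite{Ful}, Tischler \cite{Tis}]\label{l:crit}
Let $f$ be automorphic. Suppose that for each $x\in\tilde M$ there is $t>0$ with $f(\Phi^tx)>f(x)$. Then $M$ has a total cross-section and is a generalized affine suspension over it.
\end{lem}

\begin{proof}
The functions $f\circ\Phi^t-f$ descend to $M$. By compactness there are $\eps,t_0>0$ such that from every point $f$ gains at least $\eps$ at some time in $[\eps,t_0]$. Iterating, we find $T$ with $f\circ\Phi^T>f$ everywhere. The closed form $\omega=\int_0^Td(f\circ\Phi^t)\,dt$ descends to $M$, and $\omega(X)=f\circ\Phi^T-f>0$. A nearby closed form has rational periods and is still positive on $X$. A suitable multiple of it integrates to a fibration $M\to\SI^1$ with connected fibers transverse to $X$.
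\end{proof}

We say that $M$ is of \emph{affine type} if there is a linear form $z$ that is positive on $\tilde M$ and is multiplied by positive constants under the holonomy.

\begin{prop}\label{p:easy}
\begin{enumerate}
\item If $Q$ is compact, then $M$ is a generalized affine suspension over a projective sphere, a projective plane or a closed hemisphere.
\item If $M$ is of affine type, then it is a generalized affine suspension over an affine torus, Klein bottle, annulus or M\"obius band.
\end{enumerate}
\end{prop}

\begin{proof}
(1) In the metric pulled back from $\SI^2$, either $Q$ or its double is a closed simply connected surface of curvature one. So $Q$ is $\SI^2$ or a closed hemisphere. Given $x$, write $\Phi^tx=\gamma_tx_t$ with $x_t$ in a fixed compact set. The image under $\gamma_t$ of the compact set $\{|\cdot|=1\}$ stays within bounded $d$-distance of $\Phi^tx$. The sets $\{1/c\le|\cdot|\le c\}$ are compact and $d$-balls are connected, so the minimum of $|\cdot|$ on this image tends to $\infty$ as $t\to+\infty$. Every unit vector belongs to $\pm\dev Q$, so all singular values of $\rho(\gamma_t)$ tend to $\infty$. Hence $f_{\bR^3}(\Phi^tx)\to\infty$, and Lemma~\ref{l:crit} applies. The cross-section is covered by $Q$.

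(2) Apply Lemma~\ref{l:crit} to $f=\log z$. The cross-section develops into the invariant affine chart $\{z>0\}$ of $\SI^2$. So it is an affine surface, and (F1) applies.
\end{proof}

\section{Obtaining crescents}\label{s:cresc}

The aim of this section is Theorem~\ref{t:convex}. We first show how to send a compact part of a cell to infinity while keeping the cell in view. We then do this to a triangle.

\begin{defn}
A \emph{crescent of height $z$} is a cell over a lune $\{y>0,\ z>0\}$, where $y$ and $z$ are independent unit linear forms, such that the side $\{z=0,\ y>0\}$ is ideal.
\end{defn}

The two vertices of a crescent are also ideal, so $z>0$ on its closure in $Q$.

\begin{thm}\label{t:convex}
If $Q$ contains no crescent, then $M$ is convex or $Q$ is compact.
\end{thm}

The next lemma is the key to the paper.

\begin{lem}\label{l:add}
Let $P$ be a cell, and let $K\subset P$ be nonempty and relatively compact in $Q$. Put
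\[K^+=\{x\in\hat K:|x|\ge1\},\qquad K^-=\{x\in\hat K:|x|\le1\}.\]
For each $r>0$, the open $r$-neighborhoods of $K^+$ and $K^-$ for the metric $d$ have bounded intersection.
\end{lem}

\begin{proof}
Otherwise there are escaping sequences $u_i\in K^+$ and $v_i\in K^-$ with $d(u_i,v_i)<2r$. Then $|u_i|\to\infty$ and $|v_i|\to0$. Put $a_i=u_i/|u_i|$. After passing to a subsequence, we have $a_i\to a$, and there are $\gamma_i\in\Gamma$ with $\gamma_iu_i\to u$ and $\gamma_iv_i\to v$. All three limits lie in $\tilde M$.

Since $\hat P$ is a convex cone, it contains the sum $p_i=a_i+v_i$ and the segments from $p_i$ to $a_i$ and to $v_i$. Therefore
\[d_0(p_i,a_i)\le|v_i|\to0,\qquad d_0(\gamma_ip_i,\gamma_iv_i)\le|\gamma_ia_i|=\frac{|\gamma_iu_i|}{|u_i|}\to0.\]
So $p_i\to a$ and $\gamma_ip_i\to v$. As $\Gamma$ acts properly on $\tilde M$, the $\gamma_i$ take only finitely many values. This is impossible, because $u_i$ escapes and $\gamma_iu_i$ converges.
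\end{proof}

\begin{lem}\label{l:far}
Suppose in addition that $\ovl P$ is not compact. Then there are $\gamma_i\in\Gamma$ and $q_i\in P$ such that $\gamma_iq_i$ converges in $Q$ and $\gamma_i\ovl K$ escapes in $Q$.
\end{lem}

\begin{proof}
Suppose that $\hat P$ is covered by the open $r$-neighborhoods $U^\pm$ of $K^\pm$. By Lemma~\ref{l:add}, $U^+\cap U^-$ lies in a compact product $L=J\times[-s,s]\subset Q\times\bR$. Since $P\not\subset J$, the set $\hat P-L$ is connected. But $U^+$ and $U^-$ divide it into two disjoint nonempty open sets, a contradiction.

So there are $x_i\in\hat P$ with $d(x_i,\hat K)\to\infty$. Choose $\gamma_i$ so that, along a subsequence, $\gamma_ix_i$ converges, and let $q_i$ be the orbit of $x_i$. The closure of $\gamma_i\hat K$ escapes in $\tilde M$. It is a union of orbits, so $\gamma_i\ovl K$ escapes in $Q$.
\end{proof}

\begin{prop}\label{p:triangle}
Suppose that $Q$ contains no crescent. Let $T$ be a cell over an open triangle, two of whose closed sides contain no ideal point. Then $T$ has no ideal point at all.
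\end{prop}

\begin{proof}
Write the triangle as $\{y_0>0,\ z_0>0,\ w_0>0\}$, with the two given sides on $z_0=0$ and $w_0=0$. If there is an ideal point, then $\ovl T$ is not compact. For small $\eps>0$ the collar
\[K=T\cap\bigl(\{z_0\le\eps w_0\}\cup\{w_0\le\eps z_0\}\bigr)\]
is relatively compact in $Q$, and $\ovl K$ contains the lifts of the two sides. Take $\gamma_i$ and $q_i$ from Lemma~\ref{l:far}. Let $y_i,z_i,w_i$ be the unit forms that are positive multiples of the compositions of $y_0,z_0,w_0$ with $\rho(\gamma_i)^{-1}$. Lemma~\ref{l:limit} applies to the cells $\gamma_iT$, with $\beta_i$ the third side. We obtain a cell $P$ over $\Pi=\{y>0,\ z>0,\ w>0\}$ whose frontier lies over an arc or point $\beta\subset\{y=0\}$ of length at most $\pi$.

Any two points $p,p'\in P$ lie in $\gamma_i(T-K)$ for large $i$, so
\[(z_i/w_i)(p)\le\eps^{-2}(z_i/w_i)(p').\]
In the limit we find that $z/w$ is bounded on $\Pi$. Hence $\Pi$ is closed, as well as open, in the connected set $\{y>0,\ z>0\}$, and so equals it.

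If $y\ne z$, then $P$ is a crescent. If $y=z$, then $\Pi$ is a hemisphere and $\beta$ misses an open half-circle $\{z=0,\ y'>0\}$, so $P\cap\{y'>0\}$ is a crescent. Both cases contradict the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:convex}]
By a \emph{segment} we mean a closed geodesic arc in $Q$ of length less than $\pi$. Points of $Q$ are \emph{independent} if their developed images are linearly independent. We first prove the following statement.
\begin{itemize}
\item[$(*)$] If $a,b,c$ are independent, $a\in Q^o$, and there are segments $[a,b]$ and $[a,c]$, then there is a segment $[b,c]$.
\end{itemize}
For $0<s\le1$, let $b_s$ and $c_s$ lie at the fraction $s$ of the way along the two segments. Let $\Delta_s\subset\SI^2$ be the closed triangle spanned by the images of $a,b_s,c_s$. For small $s$ it lifts to $Q$ with its first vertex at $a$. If $\Delta_s$ lifts in this way and $s<1$, the lift lies in $Q^o$, by \eqref{e:bd} applied first to $[a,b]$ and $[a,c]$ and then to $[b_s,c_s]$. So it extends to a neighborhood of $\Delta_s$. If $\Delta_{s'}$ lifts for all $s'<s$, then the interior of $\Delta_s$ lifts to a cell whose closure contains $[a,b_s]$ and $[a,c_s]$. By Proposition~\ref{p:triangle}, $\Delta_s$ lifts. Hence $\Delta_1$ lifts, which proves $(*)$.

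Let $p,p'\in Q$ be independent. Join them by a chain of segments with vertices $p=p_0,p_1,\dots,p_n=p'$, the intermediate ones in $Q^o$. Perturb the intermediate vertices so that $p_0,p_k,p_{k+1}$ are independent for $1\le k<n$. By $(*)$ and induction there is a segment $[p,p']$.

It follows that $\dev$ is injective. Indeed, if two points have the same image, the segments to them from an independent point are lifts of one path. Also, the segments from a point of $\partial Q$ show that $\dev Q$ lies on one side of the corresponding great circle. So $\dev$ is an embedding, at boundary points as well as interior ones.

Finally, $C=\dev\tilde M\cup\{0\}$ is closed under addition, so it is a convex cone. If $C$ contains no line through $0$, then $C-\{0\}$ is convex and so is $M$. If $C\supset\bR v$ with $v\neq0$, then $C+\bR v=C$. Near $v$ the cone $C$ agrees with $\bR^3$ or with a closed half-space, so it equals that set. Then $Q$ is compact.
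\end{proof}

\section{Cutting along the frontier of the crescents}\label{s:dec}

We now show that the union of the crescents has geodesic frontier, and we identify the pieces into which this frontier cuts $M$. By Proposition~\ref{p:easy}, the following result implies Theorem A.

\begin{thm}\label{t:dec}
Either $Q$ is compact, or $M$ decomposes along finitely many disjoint totally geodesic tori or Klein bottles, tangent to $X$, into pieces that are convex or of affine type. The cutting surfaces lift to cones over properly embedded lines of $Q$.
\end{thm}

The cuts are always made in the same way. Suppose that a closed $\Gamma$-invariant subset of $Q$ lies in $Q^o$ and is a $1$-manifold whose components are open geodesic arcs. The cone over it covers a closed totally geodesic surface in $M$. This surface is tangent to $X$, so it is a finite union of tori and Klein bottles. Each arc separates $Q$. So the closures $Q_N$ of the complementary regions are simply connected, and they are the orbit surfaces of the pieces $N$. Each piece again satisfies our standing hypotheses.

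\begin{lem}\label{l:overlap}
If two crescents of different heights meet, then $\dev$ embeds $Q$ as the open region between two half great circles with the same endpoints, and Theorem~\ref{t:dec} holds for $M$.
\end{lem}

\begin{proof}
Let the crescents $R$ and $R'$ lie over $\{y>0,\ z>0\}$ and $\{y'>0,\ z'>0\}$, with heights $z\ne z'$. By Lemma~\ref{l:glue}(1), the ideal side of each misses the image of the other.

If the two lunes have different vertices, their intersection is a polygon with at least three sides, on distinct great circles. One side lies on neither $y=0$ nor $y'=0$; say it lies on $z=0$. Along its interior $y$ and $y'$ are positive, so it is part of the ideal side of $R$. Therefore $z'$ vanishes on it, and $z=z'$, a contradiction.

So the lunes have the same vertices. Describe them by overlapping intervals of longitude $(0,\alpha)$ and $(\alpha',\theta)$, with the ideal side of $R$ at $0$. Then $0\le\alpha'<\alpha$, and so $\theta<2\pi$. If the ideal side of $R'$ were at $\alpha'$, we would have $\alpha'=0$ and $z=z'$. So it is at $\theta$, and $\theta\ge\alpha$. Each of the sides at $\alpha$ and $\alpha'$ lies inside the other lune or is its ideal side. Thus $R\cup R'$ has empty frontier, and $Q=R\cup R'$ embeds with longitudes $(0,\theta)$.

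If $\theta\le\pi$, then $M$ is convex. Otherwise the antipodal image of $\SI^2-\dev Q$ is an invariant closed lune with longitudes $[\theta-\pi,\pi]$. Its two open sides cut $Q$ into three convex regions.
\end{proof}

From now on we assume that crescents which meet have the same height. Let $W\subset Q^o$ be the union of all crescents, and let $Z=\ovl W-W$. Both sets are $\Gamma$-invariant. The crescents in a component of $W$ have a common height $z$, which is positive on that component. We call it the height of the component.

A \emph{cap} is a cell $R\subset W$ over a set $\{y>0,\ z>0\}$, where $y$ is a unit form and $z$ is the height of the component containing $R$, such that the frontier of $R$ lies over an arc of length at most $\pi$ in $\{y=0\}$. A cap is a crescent if $y\ne z$, and it lies over a hemisphere if $y=z$.

\begin{lem}\label{l:cap}
If $x_i\in W$ converges to $x\in Z$, then $x$ lies in the closure of a cap that is in the same component of $W$ as infinitely many $x_i$.
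\end{lem}

\begin{proof}
Apply Lemma~\ref{l:limit} to crescents $R_i\ni x_i$, with $w_i=z_i$ their heights and $\beta_i$ their other closed sides. The sets $F_i$ are empty. Each point of the limit cell lies in $R_i$ for large $i$. So the limit is contained in $W$, and these $R_i$ lie in its component and have its height.
\end{proof}

\begin{lem}\label{l:chord}
Let $R$ be a cap over $\{y>0,\ z>0\}$, let $x\in\ovl R\cap Z$, and let $B$ be a small disk containing $x$. Then the chord $\nu=B\cap\{y=0\}$ contains $x$ and lies in $Z$. Its side $B\cap\{y>0\}=R\cap B$ is a component of $W\cap B$.
\end{lem}

\begin{proof}
By Lemma~\ref{l:glue}(2), $R\cap B$ lies over the whole part of the round disk where $y>0$, and $x\in\nu\subset\ovl R$. It remains to show that $\nu$ misses $W$. Suppose that $x'\in\nu$ lies in a crescent $R'$. Then $R'$ meets $R$, so it lies over a lune $\{y'>0,\ z>0\}$ of the same height. Since $z(x')>0=y(x')$, the cap $R$ is a crescent and $z>0$ on $\nu$. By \eqref{e:bd}, $\nu$ lies in the cell $B^o=B\cap Q^o$. We shall tilt $R$ to get a crescent containing $x$.

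We have $y'(x')>0$, and $y'(x)\le0$ because $x\notin R'$. So $(y,y')$ are affine coordinates on the plane $z=1$, with which we identify $\{z>0\}$. Choose a point $(0,-c)$ of $\nu$ just beyond $x$ as seen from $x'$. Then $c>0$ and $y'+cz>0$ at $x$. For $\eps>0$ put
\[y''=y+\eps(y'+cz),\qquad\Pi''=\{y''>0,\ z>0\}.\]
The part of $\Pi''$ outside $\dev R\cup\dev R'$ lies in the triangle with vertices $(0,0)$, $(0,-c)$ and $(-\eps c,0)$. For small $\eps$ this triangle lies in $\dev B^o$. The cells $R$, $R'$, $B^o$ meet pairwise, so by Lemma~\ref{l:glue}(1) their union contains a cell $R''$ over $\Pi''$, and $x\in R''$.

At a point where $z=0$ and $y''>0$, one of $y,y'$ is positive. Over a neighborhood of that point $R''$ coincides with $R$ or with $R'$, so the point is ideal for $R''$. Thus $R''$ is a crescent, which contradicts $x\notin W$.
\end{proof}

\begin{prop}\label{p:front}
The set $Z_0=Z\cap Q^o$ is closed in $Q$, and it is a $1$-manifold whose components are open geodesic arcs.
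\end{prop}

\begin{proof}
Let $B$ be a small disk centered at $x\in Z$. By Lemmas~\ref{l:cap} and \ref{l:chord}, $Z\cap B$ is a union of chords, each having one side that is a component of $W\cap B$. So these chords do not cross, and the corresponding sides are disjoint. For chords passing near the center, the sides have area bounded below, so there are only finitely many such chords. Hence $Z$ is a single chord near $x$. If $x\in\partial Q$, this chord lies in $\partial Q$ by \eqref{e:bd}. So $Z_0$ is closed and is a geodesic $1$-manifold.

If a component of $Z_0$ meets the closure of a cap, the intersection is closed, and it is open by Lemma~\ref{l:chord}. So every component lies in the frontier of a cap. It therefore embeds in an arc and is not a circle.
\end{proof}

One kind of piece needs a further cut. It corresponds to the $\pi$-annuli of type C in \cite{Choi}.

\begin{lem}\label{l:hemi}
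Suppose that $Q^o$ is a cell over a hemisphere $\{z>0\}$, and that $\partial Q$ lies over an arc of length at most $\pi$. Then $M$ is convex or decomposes along one torus or Klein bottle into convex pieces.
\end{lem}

\begin{proof}
By Lemma~\ref{l:glue}(3) we may identify $Q$ with its image. Then $\partial Q$ is a union of disjoint open arcs in $\{z=0\}$. If there is at most one, $M$ is convex. Assume there are at least two. Their convex hull $J$ is an invariant open arc of length at most $\pi$. Let $\Gamma_0$ be the subgroup of index at most two that fixes both ends of $J$.

Let $I$ be a component of $\partial Q$. Its stabilizer in $\Gamma_0$ acts cocompactly on the sector $\hat I$. So it contains an element $\gamma$ that is not scalar on the plane $z=0$. This element fixes the ends of $I$ and of $J$, but has at most two eigenlines in that plane. As $I\ne J$, the ends of $J$ are antipodal, say $\pm e_1$, and $I$ shares an end with $J$. Hence $\partial Q$ has exactly two components, both invariant under $\Gamma_0$. Since $\gamma$ fixes both of their inner ends, these coincide in a point $e_2$. The group $\Gamma_0$ acts freely on $\hat I$, by matrices that are diagonal in the basis $e_1,e_2$. So it is abelian.

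The eigenvalues of $\rho(\gamma)$ on $e_1$ and $e_2$ are distinct. So one of them, say the one on $e_j$, is a simple eigenvalue of $\rho(\gamma)$ on $\bR^3$. There is then a unique $\rho(\gamma)$-invariant plane $E$ complementary to $e_j$. It contains the other basis vector and is $\Gamma_0$-invariant. As $\pm e_1,\pm e_2\notin Q$, the set $\ell=E\cap Q$ is a line in $Q^o$ that is closed in $Q$.

Suppose $j=2$. Then $\ell$ cuts off a $\Gamma_0$-invariant lune that misses $\partial Q$. The cone over this lune and $\ell$ covers a compact $3$-manifold $N$ with boundary $\hat\ell/\Gamma_0$. Both covers are contractible, so $\partial N\to N$ is a homotopy equivalence. This is impossible, since $[\partial N]=0$ in $H_2(N;\bZ/2)$.

So $j=1$, and $\ell$ separates the two components of $\partial Q$. The plane $E$ is the only $\Gamma_0$-invariant complement of the $\Gamma$-invariant line $\bR e_1$, so it is $\Gamma$-invariant. Each half of $Q$ is a lune together with one open side and an open arc of the other side. It is therefore convex.
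\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dec}]
Assume that $Q$ is not compact and that Lemma~\ref{l:overlap} does not apply. Cut along $Z_0$ and consider a piece $N$. The surface $Q_N$ is not compact, since it equals $Q$ or contains a properly embedded line. Its interior is connected and misses $Z$. So this interior is disjoint from $W$ or is a component of $W$.

In the first case $Q_N$ contains no crescent, because $Q_N$ is closed in $Q$ and a crescent of $Q_N$ would be a crescent of $Q$. By Theorem~\ref{t:convex}, $N$ is convex.

In the second case let $\Lambda$ be the component and $z$ its height. The holonomy of $N$ multiplies $z$ by positive constants. If $z>0$ on $Q_N=\ovl\Lambda$, then $N$ is of affine type. Otherwise $z(x)=0$ for some $x\in\ovl\Lambda\cap Z$. By Lemma~\ref{l:cap}, $x$ lies in the closure of a cap $R\subset\Lambda$, which cannot be a crescent. So $R$ lies over $\{z>0\}$. Its frontier misses $\Lambda$, so $R=\Lambda$. Lemma~\ref{l:hemi} now applies to $N$, and the extra cut lies in the interior of $N$.
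\end{proof}

This proves Theorem A.

\section{Total cross-sections}\label{s:cross}

In this section we deduce the corollaries. By Proposition~\ref{p:easy} we may assume that $Q$ is not compact, and we fix a decomposition as in Theorem~\ref{t:dec}. We first treat the case in which the flow returns close to the identity. In the remaining main case all pieces have commensurable groups, and an action of $\bR^2$ reduces the question to an interval.

We denote by $\tilde N=\hat Q_N\subset\tilde M$ a lift of a piece $N$, and by $\Gamma_N$ its stabilizer. The boundary components of the sets $\tilde N$ are called \emph{walls}. The image of $Q_N$ contains no pair of antipodal points, so each wall embeds as an open convex sector of a plane. The stabilizer of a wall acts on it with quotient a torus or a Klein bottle, so it is virtually $\bZ^2$.

If $N$ is convex, then $Q_N^o$ is a hemisphere, a lune, or a properly convex domain. We call $M$ \emph{recurrent} if for some convex piece the domain $Q_N^o$ is properly convex and $\Gamma_N$ does not act properly discontinuously on it.

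\begin{lem}\label{l:rec}
If $M$ is recurrent, there are distinct $\gamma_i\in\Gamma$ and times $t_i\to+\infty$ such that $e^{-t_i}\rho(\gamma_i)\to I$ and $g_i=\gamma_i^{-1}\Phi^{t_i}$ converges pointwise to the identity of $\tilde M$. Moreover $M$ has a total cross-section.
\end{lem}

\begin{proof}
By (F2), infinitely many elements of $\Gamma_N$ have holonomy in a compact subset of $\GL(3,\bR)/\bR_{>0}$. Taking quotients of pairs of them, we get distinct $\gamma_i\in\Gamma_N$ and $t_i\in\bR$ with $e^{-t_i}\rho(\gamma_i)\to I$. Since $\dev$ embeds $\tilde N$, the maps $g_i$ converge to the identity on $\tilde N$. Proper discontinuity on $\tilde M$ gives $|t_i|\to\infty$, and by inverting we may assume $t_i\to+\infty$.

The $g_i$ are uniformly Lipschitz for $d_0$, so the set $\{x:g_ix\to x\}$ is closed. It is also open: if $g_ix\to x$ and $x'$ is near $x$, then $g_ix'$ eventually stays in a chart about $x$, and $\dev g_ix'\to\dev x'$. So it is all of $\tilde M$. For $f=f_{\bR^3}$ and every $x$ we get
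\[f(\Phi^{t_i}x)=f(g_ix)+\log|\det\rho(\gamma_i)|=f(x)+3t_i+o(1).\]
Lemma~\ref{l:crit} applies.
\end{proof}

\begin{lem}\label{l:comm}
Suppose that $M$ is not recurrent and that there is a wall. Then the stabilizers of all the walls and of all the sets $\tilde N$ are commensurable.
\end{lem}

\begin{proof}
As $\tilde M$ is connected, every $\tilde N$ has a wall, and it suffices to show that the stabilizer in $\Gamma_N$ of each wall of $\tilde N$ has finite index in $\Gamma_N$. This stabilizer contains a group $G\cong\bZ^2$.

If $N$ is of affine type, it is an annulus bundle or M\"obius band bundle over the circle by Proposition~\ref{p:easy}. So $\Gamma_N$ is virtually $\bZ^2$ and $G$ has finite index. If $N$ is convex and $Q_N^o$ is a hemisphere or a lune, then convexity allows at most one wall in each face of the cone. So there are at most two walls. If $Q_N^o$ is properly convex, then $\Gamma_N$ acts properly discontinuously on it. The quotient $Q_N^o/G$ is a surface with fundamental group $\bZ^2$, hence compact. Again $G$ has finite index.
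\end{proof}

\begin{prop}\label{p:abel}
Under the hypotheses of Lemma~\ref{l:comm}, $M$ has a total cross-section and $\Gamma$ is virtually solvable.
\end{prop}

\begin{proof}
\emph{The action of $\bR^2$.} Fix a wall $V$ and a subgroup $G\cong\bZ^2$ of its stabilizer that preserves both boundary rays of the sector. The matrices in $\rho(G)$ preserve a flag, so they have real eigenvalues. Replacing $G$ by its subgroup of squares, we make these positive. Then $\log\circ\rho$ is additive on $G$, and it extends to a linear map from $H=G\otimes\bR$ onto a commutative space $\hh$ of matrices. For every $g\in G$ and $k\ge1$, the matrix $\log\rho(g)$ is a polynomial in $\rho(g^k)$. So Lemma~\ref{l:comm} shows that $\hh$ preserves the plane of every wall. It also shows that $\rho(\Gamma)$ normalizes $\hh$.

View the elements of $\hh$ as linear vector fields and pull them back to $\tilde M$. They commute with $X$ and are tangent to the walls. They descend to the compact manifolds $\tilde N/(G\cap\Gamma_N)$, so they are complete. They therefore generate an action of $H$ that commutes with $\Phi$ and preserves each wall and each $\tilde N$. For $g\in G$, the new action and the deck transformation have the same holonomy and both preserve $V$. Since $\dev$ embeds $V$, they agree on $V$, hence everywhere.

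As $H/G$ is compact, the action of $H$ is proper. It is then free, because $H\cong\bR^2$ has no nontrivial compact subgroup. We identify $H$ with $\hh$. The quotient $J=\tilde M/H$ is a simply connected $1$-manifold, that is, an interval. Each $\tilde N$ projects onto a compact subinterval, and the walls project to a nonempty closed discrete set. The group $\Gamma$ acts on $J$ and preserves this set. A subgroup of index at most two acts on the set by shifts, with kernel contained in the stabilizer of $V$. So $\Gamma$ is virtually solvable.

\emph{The subspace $E$.} The field $X$ descends to a vector field $\bar X$ on $J$. Let $s$ be a zero of $\bar X$, and let $O_s$ be the $H$-orbit over it. Along $O_s$ the field $X$ coincides with a unique $c_s\in\hh$. The matrix
\[n_s=I-c_s\]
annihilates the surface $\dev O_s$, so it has rank at most one. Its eigenvalues are $0,0,\kappa_s$, where $\kappa_s=\tr n_s$. The linear field $n_s$ also projects to $\bar X$, so $\kappa_s$ is the derivative of $\bar X$ at $s$. The $n_s$ are exactly the elements of $I-\hh$ that annihilate some point of $\dev\tilde M$. So conjugation by $\rho(\Gamma)$ permutes them, and they commute with each other and with $\hh$. Hence the subspace
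\[E=\bigcap_{\kappa_s>0}\ker n_s\]
is invariant under $\rho(\Gamma)$ and $\hh$. An empty intersection means $\bR^3$.

We claim that $E\ne0$. The $n_s$ with $\kappa_s>0$ are multiples of commuting projections of rank one. If $E=0$, these projections are the three coordinate projections of a basis. Every $n_{s'}$ is then diagonal of rank at most one, so it is a multiple of some $n_s$ with $\kappa_s>0$. The element $n_{s'}-n_s$ of $\hh$ vanishes along $O_s$, so it is zero because the action is free. Thus $\bar X$ has at least three zeros, and its derivative is positive at every zero. This cannot happen on an interval, and the claim follows.

\emph{The cross-section.} We have $\tr(n_s|_E)\le0$ for every zero $s$. Indeed $n_s|_E=0$ if $\kappa_s>0$, and otherwise $n_s$ has no positive eigenvalue. Hence
\[\tr(c_s|_E)\ge\dim E\ge1.\]
On $O_s$ the map $\Phi^t$ is the action of $tc_s\in H$, which lies within bounded distance of $G$. An element $g\in G$ changes $f_E$ by $\tr(\log\rho(g)|_E)$. Since $O_s/G$ is compact,
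\[f_E\circ\Phi^t-f_E=t\,\tr(c_s|_E)+O(1)\qquad\text{uniformly on }O_s.\]
So there is $T>0$ with $f_E\circ\Phi^T-f_E>1$ on $O_s$. By compactness of $H/G$, the same holds over a neighborhood of $s$ in $J$. Every orbit of $\Phi$ projects into a compact subinterval of $J$, and so its projection converges to a zero of $\bar X$. Therefore $f_E(\Phi^tx)\to+\infty$ for every $x$, and Lemma~\ref{l:crit} applies.
\end{proof}

\begin{proof}[Proof of Corollary A]
If $Q$ is compact, or $M$ is recurrent, or there is a wall, we have found a cross-section. Otherwise $M$ is closed and is a single piece. It cannot be convex with $Q$ properly convex. Indeed, writing $\Phi^tx=\gamma_tx_t$ with $x_t$ bounded shows that $\Gamma$ does not act properly on $Q$, so $M$ would be recurrent. Hence $M$ is of affine type, or $Q$ is a lune $\{y>0,\ z>0\}$. Apply Lemma~\ref{l:crit} to $\log z$ or to $\log yz$.

So $M$ is a suspension over a surface $\Sigma$, with return map $\phi$. If $\chi(\Sigma)>0$, then $Q$ is compact and Proposition~\ref{p:easy} applies. If $\chi(\Sigma)=0$ there is nothing more to prove. Suppose that $\chi(\Sigma)<0$. Then $\Gamma$ is not virtually solvable, and no finite cover of $\Sigma$ is affine. By the cases just listed, $M$ is recurrent. We must show that $\phi$ has finite order.

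Take $\gamma_i$ and $g_i$ from Lemma~\ref{l:rec}. For $\gamma\in\Gamma$ and $x\in\tilde M$ we have
\[\gamma_i^{-1}\gamma\gamma_i(g_ix)=g_i\gamma x\to\gamma x,\qquad g_ix\to x.\]
So $\gamma_i^{-1}\gamma\gamma_i=\gamma$ for large $i$. As $\Gamma$ is finitely generated, $\gamma_i$ is central for large $i$. The group $\pi_1(\Sigma)$ has trivial center, so the center of $\Gamma$ embeds in $\Gamma/\pi_1(\Sigma)=\bZ$. Thus $\gamma_i=\zeta^{k_i}$ for a central element $\zeta$, with $|k_i|\to\infty$. Let $A$ be the positive multiple of $\rho(\zeta)$ with determinant $\pm1$. Then $A^{k_i}\to I$, so $A$ is conjugate to an orthogonal matrix.

If $A$ has infinite order, then $A^2$ is an irrational rotation. The circle group that it generates topologically commutes with the holonomy, so it defines a vector field on $\Sigma$. Each component of $\partial Q$ is preserved by $\gamma_i$ for large $i$, so it develops into the equator of the rotation. The field is therefore tangent to $\partial\Sigma$, and its zeros are interior centers, of index $1$. This contradicts $\chi(\Sigma)<0$.

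So $A$ has finite order, and $\rho(\gamma_i)$ is a positive scalar for large $i$. Then $\gamma_i$ moves a given point of $Q$ to a nearby point with the same developed image. It fixes that point, and so acts trivially on $Q$. It induces a nonzero power of $\phi$ on $\Sigma$, so $\phi$ has finite order.
\end{proof}

\begin{proof}[Proof of Corollary B]
By Corollary A, $M$ is the mapping torus of a homeomorphism $\phi$ of $\Sigma$. If $\chi(\Sigma)=0$ we are done. Otherwise $\phi$ is isotopic to a map of finite order. This is Corollary A when $\chi(\Sigma)<0$, and is standard for the sphere, the projective plane and the disk. So $M$ is a Seifert space, in the sense of \cite{Sco}, that is finitely covered by $\Sigma\times\SI^1$. Its Euler number is zero.
\end{proof}

\end{document}
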